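\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Shellability of layered spheres\\ and the number of shellable neighborly spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
Grisales G\'omez recently proved that the relative squeezed balls of Novik and Zheng, and their boundaries, are shellable. We strengthen this theorem: every relative squeezed ball is an initial segment of a shelling of the boundary of the cyclic polytope, and this persists when any members of a chain of such balls are replaced by cones. We then sew vertices onto relative squeezed balls repeatedly, preserving both shellability and neighborliness. As a result, for every $d\ge4$ the number of shellable $\lfloor d/2\rfloor$-neighborly $(d-1)$-spheres with $n$ vertices is $2^{\Theta(n^{\lfloor d/2\rfloor})}$. For even $d$, the lower bound is new even without shellability. Finally, we show that relative squeezed balls and spheres need not be vertex decomposable, and that a difference of two arbitrary squeezed balls can be a nonshellable ball.
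\end{abstract}

\section{Introduction}

Kalai \cite{Kalai} associated a shellable ball, called a \emph{squeezed ball}, with each order ideal in a poset of facets of the cyclic polytope. Lee \cite{Lee} showed that the boundaries of these balls are shellable too. Novik and Zheng \cite{NZ} found that removing one squeezed ball from another leaves a ball, provided the smaller ideal stays inside the larger one when it is shifted by one step. They called the result a \emph{relative squeezed ball}. Grisales G\'omez \cite{GG} proved that all relative squeezed balls and their boundaries are shellable.

The purpose of relative squeezed balls was to produce neighborly spheres. Novik and Zheng obtained $2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$ types of $\lfloor d/2\rfloor$-neighborly $(d-1)$-spheres with $n$ vertices for $d\geq5$. For $d=4$, the best bound we know of is the $2^{\Omega(n\log n)}$ given by neighborly polytopes \cite{Shemer,Padrol}. For odd $d$, the spheres of Novik and Zheng are boundaries of relative squeezed balls, so \cite{GG} applies to them. For even $d$, they arise by replacing such a ball with a cone inside the boundary of the cyclic polytope, and \cite{GG} does not treat them. They are also comparatively few. For even $d$, Nevo, Santos, and Wilson \cite{NSW} constructed $2^{\Omega(n^{d/2})}$ spheres without the neighborliness requirement, and Yang \cite{Yang} showed that this is the order of growth of the number of shellable spheres. Kalai \cite[Section 6.3]{Kalai} conjectured that the logarithm of the number of neighborly spheres is asymptotic to that of the number of all spheres.

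In this paper we strengthen the theorem of \cite{GG} and close this gap of a factor of $n$ in the exponent. We cut the boundary of the cyclic polytope into layers that are relative squeezed balls, and replace any of the layers by cones. We prove that the resulting sphere has a shelling that starts with any prescribed run of consecutive layers. A single layer already gives the theorem of \cite{GG}, the shellability of the complement of a relative squeezed ball, and the shellability of the odd-dimensional spheres of Novik and Zheng. We then arrange for each layer to pass through the apexes of all earlier cones, and obtain, for every $d\ge4$,
\[
\#\{\text{shellable $\lfloor d/2\rfloor$-neighborly $(d-1)$-spheres with $n$ vertices}\}=2^{\Theta(n^{\lfloor d/2\rfloor})}.
\]
Each step of the construction is the sewing operation of \cite{Shemer,NZ}, and the idea of coning off linearly many balls comes from \cite{NSW}. The new ingredient is a way to restore, after each step, enough of the cyclic polytope to sew again.

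Section \ref{sec:prelim} collects definitions and known results. In Section \ref{sec:layers} we prove the shelling theorem for layers (see Theorem \ref{thm:layers}). In Section \ref{sec:many} we count shellable neighborly spheres (see Theorem \ref{thm:count}). In Section \ref{sec:limits} we disprove two other natural strengthenings of \cite{GG}: shellability cannot be upgraded to vertex decomposability (see Theorem \ref{thm:notvd}), and the shift condition cannot be replaced by the assumption that the difference is a ball (see Theorem \ref{thm:nonshell}).

\section{Preliminaries}\label{sec:prelim}

Our terminology agrees with \cite{GG} and \cite[Chapter 8]{Ziegler}, except that we index squeezed balls by ideals rather than by antichains.

\subsection{Simplicial complexes}

We write $\overline{\cA}$ for the complex generated by a family of sets $\cA$, and $*$ for the join. For pure complexes of equal dimension, $\Delta\setminus\Delta'$ is generated by the facets of $\Delta$ that are not in $\Delta'$. A \emph{ridge} is a face of codimension one. A complex is \emph{$s$-neighborly} if any $s$ of its vertices form a face.

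In a simplicial ball or sphere, any two facets containing a face $\sigma$ are joined by a sequence of facets in which consecutive members share a ridge containing $\sigma$. We refer to this property as \emph{strong connectivity}.

Let $B$ be a full-dimensional ball in a sphere $\Sigma$. To \emph{cone off} $B$ is to form $(\Sigma\setminus B)\cup(v*\partial B)$, where $v$ is a new vertex. An interior face of $B$ lies in no facet of $\Sigma\setminus B$. Hence the result is a sphere, and the faces that disappear are exactly the interior faces of $B$.

\subsection{Shellings and restriction faces}

An ordering of the facets of a pure complex is a \emph{shelling} if every facet $F$ has a \emph{restriction face}, that is, a subset $X\subseteq F$ such that
\begin{enumerate}
\item[(R1)] for each $x\in X$, the ridge $F-x$ lies in an earlier facet;
\item[(R2)] no earlier facet contains $X$.
\end{enumerate}
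In this case $X$ consists of all $x\in F$ for which $F-x$ lies in an earlier facet. The next three lemmas are standard, and we prove them in the Appendix.

\begin{lemma}[Last Facet]\label{lem:last}
Let $G_1,\dots,G_i$ be a shelling of a full-dimensional subcomplex of a sphere $\Sigma$, and let $X$ be the restriction face of $G_i$. Then every facet of $\Sigma$ containing $G_i\setminus X$ is among $G_1,\dots,G_i$.
\end{lemma}

\begin{lemma}[Gluing]\label{lem:glue}
Suppose the facets of a sphere are split into two nonempty families with shellings $F_1,\dots,F_p$ and $G_1,\dots,G_q$. Then $F_1,\dots,F_p,G_q,\dots,G_1$ is a shelling of the sphere. In particular, the reverse of a shelling of a sphere is a shelling.
\end{lemma}

\begin{lemma}[Coning]\label{lem:cone}
Let $D$ be a pure complex, and let $\rho_1,\dots,\rho_m$ be a shelling of a complex $E$ with $\dim E=\dim D-1$. Suppose that $D\cap E=\overline{\{\rho_1,\dots,\rho_p\}}$ for some $p\geq1$. If $v$ is a new vertex, then every shelling of $D$ extends to a shelling of $D\cup(v*E)$.
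\end{lemma}

\subsection{The cyclic polytope}

Unless stated otherwise, $t\ge2$ and $n>2t$. A \emph{domino} is a pair of consecutive integers. Let $\cF_{2t}^{[m,n]}$ be the family of unions of $t$ disjoint dominoes in $[m,n]$, and put $\cF=\cF^{[1,n]}_{2t}$. The left ends of the dominoes of $F$ are denoted $a_1<\dots<a_t$, or $a_i(F)$. We write $F\le G$ if $a_i(F)\le a_i(G)$ for all $i$. Equivalently, the increasing listings of $F$ and $G$ compare coordinatewise. The translates of $F$ by $\pm1$ are denoted $F\pm\one$.

Let $\Gamma$ be the boundary complex of the cyclic polytope $C_{2t}(n)$. By Gale's evenness condition, its facets are the unions of $t$ disjoint pairs that are consecutive in the cyclic order on $[n]$. These are the members of $\cF$ and the sets $\{1,n\}\cup G$ with $G\in\cF_{2t-2}^{[2,n-1]}$.

Let $\rho$ be obtained by deleting one vertex from a union $F$ of $t$ disjoint dominoes in $\mathbb Z$. Exactly one maximal interval of $\rho$ has odd length; we call it the \emph{odd block}. Extending it by one step to the left or to the right gives the only two such unions containing $\rho$. We denote them by $\rho^-$ and $\rho^+$. They satisfy
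\[
\rho^-<\rho^+\le\rho^-+\one .
\]
If the deleted vertex is the left end of a domino of $F$, then $F=\rho^-$.

\subsection{Squeezed balls and relative squeezed balls}

An \emph{ideal} is a downward closed subset of $\cF$. For a nonempty ideal $\cI$, the complex $B(\cI)=\overline{\cI}$ is a \emph{squeezed ball}, and $S(\cI)$ is its boundary.

\begin{theorem}[\cite{Kalai}]\label{thm:kalai}
The complex $B(\cI)$ is a ball, and every linear extension of $\le$ on $\cI$ is a shelling of it.
\end{theorem}

The restriction face of $F$ in such a shelling is $\{a_i+1: a_i>2i-1\}$. The facets of $S(\cI)$ fall into two families:
\[
U_1(\cI)=\{\rho:\rho^+\in\cI,\ 0\in\rho^-\},\qquad U_2(\cI)=\{\rho:\rho^-\in\cI,\ \rho^+\notin\cI\}.
\]
A member of $U_1(\cI)$ has the form $\{1\}\cup G$ with $G\in\cF^{[2,n]}_{2t-2}$. The dominoes of $(\{1\}\cup G)^+$ start at $1$ and at the numbers $\max(a_i(G),2i+1)$, so $G$ ranges over an ideal of $\cF^{[2,n]}_{2t-2}$. By Theorem \ref{thm:kalai}, for any ideal $\cJ\subseteq\cI$, the family $U_1(\cI)$ has a shelling that begins with $U_1(\cJ)$.

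Put $\cI-\one=\{F\in\cF:F+\one\in\cI\}$. We write $\cJ\prec\cI$ if $\cI\ne\emptyset$ and $\cJ\subseteq\cI-\one$. In this case $B(\cI,\cJ)=\overline{\cI\setminus\cJ}$ is a \emph{relative squeezed ball}, and its boundary $S(\cI,\cJ)$ is a \emph{relative squeezed sphere}.

\begin{theorem}[{\cite[Theorem 3.1 and Lemma 3.11]{NZ}}]\label{thm:nz}
If $\cJ\prec\cI$, then $B(\cI,\cJ)$ is a PL ball. Every interior face of $B(\cI,\cI-\one)$ has at least $t+1$ vertices. If $\{1,2\}\cup[n-2t+3,n]$ is a maximal element of $\cI$, then $B(\cI,\cI-\one)$ is $(t-1)$-neighborly with vertex set $[n]$.
\end{theorem}

\begin{theorem}[\cite{GG}]\label{thm:gg}
If $\cJ\prec\cI$, then $B(\cI,\cJ)$ and $S(\cI,\cJ)$ are shellable.
\end{theorem}

Let $\cJ\prec\cI$. Then $\rho^-\in\cJ$ implies $\rho^+\in\cI$. Hence, as observed in \cite{GG}, the facets of $S(\cI,\cJ)$ form the three disjoint families
\begin{equation}\label{eq:boundary}
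U_2(\cJ),\qquad U_1(\cI)\setminus U_1(\cJ),\qquad U_2(\cI).
\end{equation}
By strong connectivity of $B(\cI)$, a common face of $B(\cJ)$ and $B(\cI,\cJ)$ lies in a common ridge. Therefore
\begin{equation}\label{eq:meet}
B(\cJ)\cap B(\cI,\cJ)=\overline{U_2(\cJ)}.
\end{equation}

\section{Shellability of layered spheres}\label{sec:layers}

We first find a shelling of $S(\cI,\cJ)$ in which both the beginning and the end are prescribed. The beginning lets us attach a cone, and the end will let us sew again in Section \ref{sec:many}. We then prove the theorem on layers.

The shellability of $U_2(\cI)$ is due to Lee \cite{Lee}. We need a different order, modeled on Rambau's treatment of triangulations of cyclic polytopes \cite{Rambau}.

\begin{lemma}\label{lem:top}
Let $t\ge1$ and let $\cI$ be a nonempty ideal. Then $U_2(\cI)$ has a shelling in which the members containing $1$ come first.
\end{lemma}

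\begin{proof}
We use induction on $t$. For $t=1$ the family is a single vertex, so let $t\geq2$. The odd block of a member of $U_2(\cI)$ cannot contain $1$. Hence the members containing $1$ are the sets $\{1,2\}\cup\tau$ with $\tau\in U_2(\cI')$, where
\[
\cI'=\{G\in\cF^{[3,n]}_{2t-2}:\{1,2\}\cup G\in\cI\}.
\]
By induction they have a shelling, which we list first.

Write $\rho=\{r_1<\dots<r_{2t-1}\}$, and similarly for $\rho'$. Say that $\rho'$ \emph{precedes} $\rho$ if, at the first position $p$ where they differ, either $p$ is odd and $r'_p<r_p$, or $p$ is even and $r'_p>r_p$. This is a total order in which the sets containing $1$ precede all others. List the remaining members of $U_2(\cI)$ in this order. We claim that such a member $\rho$ has restriction face $X=\{r_2,r_4,\dots,r_{2t-2}\}$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $x_1<y_1<\dots<x_t<y_t$, then there are no $\alpha,\beta\in U_2(\cI)$ with $\alpha\supseteq\{x_1,\dots,x_t\}$ and $\beta\supseteq\{y_1,\dots,y_t\}$.
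\end{itemize}
Indeed, no two $x_i$ are consecutive, so $x_i$ would lie in the $i$th domino of $\alpha^+$. Likewise $y_i$ would lie in the $i$th domino of $\beta^-$. Then $a_i(\alpha^+)\le x_i\le y_i-1\le a_i(\beta^-)$ for all $i$, contradicting $\beta^-\in\cI$ and $\alpha^+\notin\cI$.

For (R1), let $j$ be even and $\tau=\rho-r_j$. Let $\rho'=\tau\cup\{x\}$ be the other facet of $S(\cI)$ containing $\tau$. An odd number of elements of $\tau$ lie below $r_j\notin\tau$, so $\tau$ is not a union of disjoint dominoes. Since $1\notin\tau$, this rules out $\rho'\in U_1(\cI)$. Thus $\rho'\in U_2(\cI)$.

Suppose $x$ has even position in $\rho'$. In $\tau\cup\{x,r_j\}$, the smaller of $x,r_j$ then has even position and the larger has odd position. So one of $\rho,\rho'$ contains all elements in odd positions, and the other contains all elements in even positions. This contradicts $(*)$. Hence $x$ has odd position in $\rho'$. If $x<r_j$, then $\rho'$ first differs from $\rho$ at that position and is smaller there. If $x>r_j$, then it first differs at position $j$ and is larger there. In both cases $\rho'$ precedes $\rho$.

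For (R2), suppose $\rho'\in U_2(\cI)$ contains $X$ and precedes $\rho$, with first difference at $p$. If $p$ is even, then $r'_{p-1}<r_p<r'_p$, although $r_p\in X\subseteq\rho'$. If $p$ is odd, then $r'_p$ has position $p$ in $\rho\cup\{r'_p\}$. The elements in odd positions of this set are
\[
r_1,r_3,\dots,r_{p-2},\ r'_p,\ r_{p+1},r_{p+3},\dots,r_{2t-2},
\]
and they lie in $\rho'$. The others lie in $\rho$. This again contradicts $(*)$.
\end{proof}

\begin{proposition}\label{prop:sphere}
If $\cJ\prec\cI$, then $S(\cI,\cJ)$ has a shelling that lists the following families in turn:
\[
U_2(\cJ),\qquad U_1(\cI)\setminus U_1(\cJ),\qquad \{\rho\in U_2(\cI):1\notin\rho\},\qquad \{\rho\in U_2(\cI):1\in\rho\}.
\]
It also has a shelling that begins with $U_2(\cI)$.
\end{proposition}

\begin{proof}
Shell $U_2(\cI)$ as in Lemma \ref{lem:top}, and shell $U_1(\cI)$ starting with $U_1(\cJ)$. The Gluing Lemma gives a shelling of $S(\cI)$ that lists the fourth, third, and second families in turn, and then $U_1(\cJ)$. If $\cJ=\emptyset$, we reverse it. Otherwise $U_2(\cJ)$ is shellable by Lemma \ref{lem:top}, and we have just shelled the rest of $S(\cI,\cJ)$, by \eqref{eq:boundary}. The Gluing Lemma, applied in $S(\cI,\cJ)$, gives the required order. Its reverse begins with $U_2(\cI)$.
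\end{proof}

Next we consider spheres that differ from $\Gamma$ only on an ideal.

\begin{definition}\label{def:agree}
Let $\cM$ be a nonempty ideal. A simplicial $(2t-1)$-sphere $\Sigma$ \emph{agrees with $\Gamma$ outside $\cM$} if every facet of $\Gamma\setminus B(\cM)$ is a facet of $\Sigma$. For an ideal $\cK\supseteq\cM$ we then put $D(\cK)=\Sigma\setminus(\Gamma\setminus B(\cK))$.
\end{definition}

\begin{lemma}\label{lem:up}
Suppose $\Sigma$ agrees with $\Gamma$ outside $\cM$, and let $\cJ\supseteq\cM$ be an ideal.
\begin{enumerate}
\item Every shelling of $D(\cM)$ extends to a shelling of $D(\cJ)$, and further to a shelling of $\Sigma$.
\item If $\cJ\prec\cI$, then $D(\cJ)\cap B(\cI,\cJ)=\overline{U_2(\cJ)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a linear extension of $\cF$ that lists $\cM$ first and $\cJ\setminus\cM$ next. The facets of $\Gamma$ outside $\cF$ generate the join of an edge with a squeezed ball, so they have a shelling. By the Gluing Lemma, we may follow it by $\cF$ in reverse order. An initial segment of the result shells $\Gamma\setminus B(\cM)$. Now apply the Gluing Lemma in $\Sigma$ to $D(\cM)$ and $\Gamma\setminus B(\cM)$.

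For (2), let $\sigma$ lie in the intersection. By strong connectivity of $\Sigma$, some ridge $\rho\supseteq\sigma$ lies in a facet of $D(\cJ)$ and in a facet of $\Gamma\setminus B(\cJ)$. Then only one facet of $\Gamma\setminus B(\cJ)$ contains $\rho$, so $\rho\in B(\cJ)$. By \eqref{eq:meet}, $\sigma\in\overline{U_2(\cJ)}$. Conversely, let $\rho\in U_2(\cJ)$. The only facet of $\Gamma\setminus B(\cJ)$ containing $\rho$ is $\rho^+\in\cI\setminus\cJ$, so the other facet of $\Sigma$ containing $\rho$ is in $D(\cJ)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:layers}
Let $\cI_0\prec\cI_1\prec\dots\prec\cI_r$ be ideals, where $\cI_0$ may be empty, and put $B_i=B(\cI_i,\cI_{i-1})$. Fix $K\subseteq[r]$. Let $\widehat B_i=v_i*\partial B_i$ for $i\in K$ and $\widehat B_i=B_i$ otherwise. Let $\Sigma$ be the sphere obtained from $\Gamma$ by replacing each $B_i$ with $\widehat B_i$. Then, for all $1\le p\le q\le r$, some shelling of $\Sigma$ begins with the facets of
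\[
A=\widehat B_p\cup\dots\cup\widehat B_q .
\]
In particular, $\Sigma$, $A$, $\Sigma\setminus A$, and $\partial A$ are all shellable.
\end{theorem}

\begin{proof}
We start with a shelling of $\widehat B_q$. It exists by Proposition \ref{prop:sphere} if $q\in K$, and by Theorem \ref{thm:gg} otherwise. We extend it downward through $\widehat B_{q-1},\dots,\widehat B_1,B(\cI_0)$, and then upward.

\emph{Downward.} At each stage the facets listed so far generate a complex $D$ that is obtained from $B(\cI_q,\cK)$ by coning off some layers, where $\cK\subseteq\cI_{q-1}$ is an ideal. No face of $B(\cK)$ is interior to one of those layers. Hence a face of $B(\cK)$ lies in $D$ if and only if it lies in $B(\cI_q,\cK)$.

Suppose the next piece is $B(\cI_0)$ or a layer that is not coned off. We add its facets one at a time, always choosing a maximal element $F$ of $\cK$. Its restriction face is $\{a_1,\dots,a_t\}$. Indeed, for $\rho=F-a_i$ we have $F<\rho^+\le F+\one\in\cI_q$. So $\rho^+\in\cI_q\setminus\cK$, which gives (R1). Any $G\in\cF$ containing $a_1,\dots,a_t$ satisfies $G\le F$ and hence lies in $\cK$, which gives (R2).

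Suppose the next piece is $v_i*\partial B_i$. Then $\cK=\cI_i$, and $D\cap\partial B_i=\overline{U_2(\cI_i)}$ by \eqref{eq:boundary} and \eqref{eq:meet}. The last statement of Proposition \ref{prop:sphere} and the Coning Lemma extend the shelling.

\emph{Upward.} Suppose we have shelled $B(\cI_0)\cup\widehat B_1\cup\dots\cup\widehat B_j$, where $j\ge q$. This complex is $D(\cI_j)$ for the sphere in which only the layers $B_i$ with $i\in K$ and $i\le j$ are coned off. If $j=r$, Lemma \ref{lem:up}(1) completes the shelling of $\Sigma$. If $j<r$ and $j+1\notin K$, the same lemma adds $B_{j+1}$. If $j+1\in K$, then $D(\cI_j)\cap\partial B_{j+1}=\overline{U_2(\cI_j)}$ by Lemma \ref{lem:up}(2). In that case Proposition \ref{prop:sphere} and the Coning Lemma add $\widehat B_{j+1}$.

The resulting shelling begins with $A$, and its reverse begins with $\Sigma\setminus A$. Finally, $\partial A=S(\cI_q,\cI_{p-1})$ is shellable by Proposition \ref{prop:sphere}.
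\end{proof}

\begin{remark}
For $r=1$ and $K=\emptyset$, the theorem contains Theorem \ref{thm:gg} and adds that $B(\cI,\cJ)$ is an initial segment of a shelling of $\Gamma$. For $r=1$, $K=\{1\}$, and $\cI_0=\cI_1-\one$, it shows that the odd-dimensional neighborly spheres of \cite{NZ} are shellable. Theorem \ref{thm:gg} was used only to start the shelling when $q\notin K$, and it is not used in the next section.
\end{remark}

\section{Shellability of many neighborly spheres}\label{sec:many}

In Theorem \ref{thm:layers} no two of the apexes $v_i$ are adjacent. To keep the sphere neighborly, each layer must contain all earlier apexes. We achieve this by making the new apex behave, in most of the sphere, like a vertex of the cyclic polytope inserted between $1$ and $2$.

\begin{definition}\label{def:adm}
A pair $(\Sigma,\cM)$ is \emph{admissible on $[n]$} if $\Sigma$ is a $t$-neighborly $(2t-1)$-sphere with vertex set $[n]$, it agrees with $\Gamma$ outside the nonempty ideal $\cM$, and $D(\cM)$ is shellable.
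\end{definition}

By Lemma \ref{lem:up}(1), the sphere in an admissible pair is shellable.

\begin{proposition}\label{prop:sew}
Let $(\Sigma,\cM)$ be admissible on $[n]$, and let $2t\le N<n$. Let $\cI$ be an ideal such that
\begin{enumerate}
\item[\textup{(a)}] $\cM\prec\cI$;
\item[\textup{(b)}] $\cI$ contains every $F\in\cF$ with $\min F=1$;
\item[\textup{(c)}] every other $F\in\cI$ has $\max F\le N$.
\end{enumerate}
Cone off $B=B(\cI,\cI-\one)$ in $\Sigma$ with a new vertex $v$, and rename the vertices $1,v,2,\dots,n$ as $1,2,3,\dots,n+1$. The resulting sphere $\Sigma'$ forms an admissible pair on $[n+1]$ with the ideal
\[
\cM'=\bigl\{F\in\cF^{[1,n+1]}_{2t}:\ \max F\le N+1,\text{ and either }\min F=1\text{ or }F-\one\in\cI\bigr\}.
\]
\end{proposition}

\begin{proof}
We keep the old names of the vertices, ordered as $1<v<2<\dots<n$. Put $\cJ=\cI-\one$. By (a), $\cM\subseteq\cJ$, so $B$ is a subcomplex of $\Sigma$. By (c), every member of $\cJ$ has maximum less than $N$.

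\emph{Step 1: $\Sigma'$ is $t$-neighborly.} By (b) and (c), the set $\{1,2\}\cup[n-2t+3,n]$ is maximal in $\cI$. By Theorem \ref{thm:nz}, coning off $B$ destroys no face with at most $t$ vertices, and every $(t-1)$-subset of $[n]$ is a face of $\partial B$. Hence all $t$-subsets of $[n]\cup\{v\}$ are faces of $\Sigma'$.

\emph{Step 2: $\Sigma'$ agrees with the new cyclic polytope outside $\cM'$.} Let $B_0$ be the squeezed ball generated by the members of $\cF$ with minimum $1$. Its boundary facets are the sets
\[
\{1\}\cup G\ \ (G\in\cF^{[2,n]}_{2t-2}),\qquad \{2\}\cup G\ \ (G\in\cF^{[3,n]}_{2t-2}),\qquad \{1,2,n\}\cup G\ \ (G\in\cF^{[3,n-1]}_{2t-4}).
\]
So, by Gale's evenness condition, $\Gamma'=(\Gamma\setminus B_0)\cup(v*\partial B_0)$ is the boundary of the cyclic polytope on $1<v<2<\dots<n$.

In the old names, $\cM'$ consists of the facets of $\Gamma'$ with maximum at most $N$ that contain $v$ or belong to $\cI$. By (b) and (c), the facets of $\Gamma'$ outside $\cM'$ are therefore
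\begin{enumerate}
\item[(i)] the facets of $\Gamma\setminus B(\cI)$;
\item[(ii)] the sets $\rho\cup\{v\}$, where $\rho$ is a facet of $\partial B_0$ with $\max\rho>N$.
\end{enumerate}
Those in (i) are facets of $\Sigma\setminus B$. The balls $B$ and $B_0$ have the same facets with maximum greater than $N$, and hence the same boundary facets with maximum greater than $N$. So those in (ii) are facets of $v*\partial B$. This proves the claim. It also shows that the remaining facets of $\Sigma'$ generate
\[
D'=D(\cJ)\cup(v*E),
\]
where $E$ is generated by the facets of $\partial B$ contained in $[N]$.

\emph{Step 3: $D'$ is shellable.} Let $\cI_N=\{F\in\cI:\max F\le N\}$. By (c), $\cI_N-\one=\cJ$. We claim that the facets of $E$ are those of $S(\cI_N,\cJ)$, with the family
\[
Z=\{\rho\in U_2(\cI_N):1\in\rho\}
\]
removed.

Let $\rho\subseteq[N]$ be a ridge. The facets of $B$ and of $B(\cI_N,\cJ)$ containing $\rho$ are the same unless $\rho^+\in\cI\setminus\cI_N$. In that case $\rho^+$ contains $N+1$, and by (c) it contains $1$. So $\rho$ contains $1$ and $N$, and its odd block ends at $N$. Since $|\rho|<N$, this block does not contain $1$. Hence $\rho^-\in\cI_N$ by (b), and $\rho^-\notin\cJ$ because it contains $N$. Thus $\rho$ belongs to $Z$ and is interior to $B$. Conversely, if $\rho\in Z$, then $\rho^+\subseteq[N+1]$ has minimum $1$, so $\rho^+\in\cI\setminus\cI_N$. This proves the claim.

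By Proposition \ref{prop:sphere}, $S(\cI_N,\cJ)$ has a shelling that begins with $U_2(\cJ)$ and ends with $Z$. So $E$ has a shelling that begins with $U_2(\cJ)$. By Lemma \ref{lem:up}, $D(\cJ)$ is shellable and $D(\cJ)\cap E=\overline{U_2(\cJ)}$. The Coning Lemma now shows that $D'$ is shellable.
\end{proof}

Each application of Proposition \ref{prop:sew} enlarges the modified region only slightly. This leaves room for linearly many steps, each with $\Omega(n^{t-1})$ independent binary choices.

\begin{theorem}\label{thm:count}
Fix $d\ge4$. The number of combinatorial types of shellable $\lfloor d/2\rfloor$-neighborly simplicial $(d-1)$-spheres with $n$ vertices is $2^{\Theta(n^{\lfloor d/2\rfloor})}$.

More precisely, for $t\ge2$, $n\ge7t^2$, and $q=\lfloor n/(7t^2)\rfloor$, there are at least $2^{q^t}$ shellable $t$-neighborly $(2t-1)$-spheres with vertex set $[n]$.
\end{theorem}

\begin{proof}
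We begin with the second statement. Put $w(F)=a_1+\dots+a_t$. For $1\le s\le q$, let
\[
n_s=n-q+s-1,\qquad N_s=6t^2q+2s,\qquad c_s=4t^2q+(2t+1)s .
\]
We have $2t\le N_s<n_s$, because $6t^2q+2q+1<7t^2q\le n$. Define
\[
\cA_s=\{F\in\cF^{[1,N_s]}_{2t}:\ \min F>2s,\ w(F)=c_s\}.
\]
Choose $a_i\in[3iq,\,3iq+q-1]$ freely for $1\le i<t$. These numbers have sum at most $2t^2q$. So $a_t=c_s-(a_1+\dots+a_{t-1})$ satisfies
\[
a_{t-1}+2\le 2t^2q\le a_t<c_s\le6t^2q .
\]
Each choice gives a member of $\cA_s$, and hence $|\cA_s|\ge q^{t-1}$.

Now choose arbitrary subsets $\cR_s\subseteq\cA_s$. Let $\cI_s\subseteq\cF^{[1,n_s]}_{2t}$ be the ideal
\[
\cI_s=\{F:\min F=1\}\ \cup\ \{F:\max F\le N_s,\text{ and either }\min F\le2s\text{ or }w(F)<c_s\}\ \cup\ \cR_s .
\]
It satisfies (b) and (c) of Proposition \ref{prop:sew} with $N=N_s$.

Let $\Sigma_0=\partial C_{2t}(n_1)$ and $\cM_0=\{[1,2t]\}$. This pair is admissible, and $\cM_0\prec\cI_1$. For $s=1,\dots,q$, let $(\Sigma_s,\cM_s)$ be the result of applying Proposition \ref{prop:sew} to $(\Sigma_{s-1},\cM_{s-1})$ and $\cI_s$. To continue, we must check that $\cM_s\prec\cI_{s+1}$ for $s<q$. Let $F\in\cM_s$. Then $\max(F+\one)\le N_s+2=N_{s+1}$. Moreover, either $\min F\le2s+1$ or $w(F-\one)\le c_s$. In the first case $\min(F+\one)\le2(s+1)$. In the second, $w(F+\one)\le c_s+2t<c_{s+1}$. So $F+\one\in\cI_{s+1}$, as required. Thus $\Sigma_q$ is a shellable $t$-neighborly sphere on $[n]$.

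The sphere $\Sigma_q$ determines all our choices. After undoing the renaming, the link of the vertex $2$ in $\Sigma_s$ is the boundary of $B=B(\cI_s,\cI_s-\one)$. This boundary determines $B$, since the ball $B(\cF)$ carries no nonzero top-dimensional cycle modulo $2$. From $B$ we recover $\Sigma_{s-1}$. We also recover $\cI_s$, which is the ideal generated by the facets of $B$, and hence $\cR_s=\cI_s\cap\cA_s$. So we obtain at least $(2^{q^{t-1}})^q=2^{q^t}$ distinct spheres.

Each combinatorial type accounts for at most $n!=2^{O(n\log n)}$ of them. This proves the lower bound for $d=2t$.

For $d=2t-1\ge5$, the lower bound follows from \cite{NZ} and \cite{GG}. Explicitly, define $\cI_1$ as above, but inside $\cF^{[1,n]}_{2t}$. The spheres $S(\cI_1,\cI_1-\one)$ are $(t-1)$-neighborly on $[n]$ by Theorem \ref{thm:nz}, and shellable by Proposition \ref{prop:sphere}. There are at least $2^{q^{t-1}}$ of them, and $t-1\ge2$.

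The upper bound is obtained as in \cite{Yang}. A $(d-1)$-sphere with $n$ vertices has $O(n^{\lfloor d/2\rfloor})$ facets \cite{Stanley}. By \cite[Theorems 2.1 and 4.4]{BZ}, there are at most $2^{(d-1)^2m}$ types of shellable $(d-1)$-spheres with $m$ facets.
\end{proof}

\section{Limits of the shellability theorem}\label{sec:limits}

We now show that neither the conclusion nor the hypothesis of Theorem \ref{thm:gg} admits the most obvious improvement.

\subsection{Vertex decomposability}

A pure complex is \emph{vertex decomposable} if it is a simplex, or if it has a vertex whose link is vertex decomposable and whose deletion is pure, full-dimensional, and vertex decomposable. This property implies shellability and passes to links \cite{PB}.

\begin{theorem}\label{thm:notvd}
For every $t\ge3$, some relative squeezed $(2t-1)$-ball is not vertex decomposable. For every $t\ge9$, some relative squeezed $(2t-2)$-sphere is not vertex decomposable.
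\end{theorem}

\begin{proof}
Given $\cJ\prec\cI$ in $\cF^{[1,n]}_{2t}$, let $\cI'$ be generated by the sets $F\cup\{n+2,n+3\}$ with $F\in\cI$. Let $\cJ'$ be generated by the sets $F\cup\{n+1,n+2\}$ with $F\in\cJ$. Then $\cJ'\prec\cI'$. The links of $\{n+1,n+2\}$ in $B(\cI',\cJ')$ and $S(\cI',\cJ')$ are $B(\cI,\cJ)$ and $S(\cI,\cJ)$. So it suffices to treat $t=3$ and $t=9$.

\emph{The ball.} We write sets as strings of digits. Let $\cI$ be generated by $126789$ and $235689$, so that $\cI-\one$ is generated by $124578$. The link of the vertex $2$ in $B(\cI,\cI-\one)$ has the facets
\[
13489,\ 14589,\ 15678,\ 15689,\ 16789,\ 34567,\ 34578,\ 34589,\ 35678,\ 35689 .
\]
Each of the ridges $6789$, $4567$, $1389$, $3689$, $1578$, $3456$, $1679$, $1348$ lies in exactly one of these facets. The opposite vertices are $1,3,4,5,6,7,8,9$, respectively. So deleting any vertex of the link leaves a maximal face of dimension $3$, and the link is not vertex decomposable.

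\emph{The sphere.} Let $t=9$ and let $n$ be large. For multiples $c_1<c_2<c_3<c_4$ of $4$ in $[4,n-4]$, put $G(c)=\bigcup_i[c_i,c_i+3]$. Fix a value of $\sum c_i$ that is attained by $\Omega(n^3)$ vectors $c$, and use only these vectors. A given vertex lies in $O(n^2)$ of the sets $G(c)$. So we can choose distinct sets $G_{xy}$ among them, for $1\le x<y\le n$, with $G_{xy}$ disjoint from $[x-1,x+2]\cup[y-1,y+1]$.

Let $\cJ$ be generated by the sets $E_{xy}=G_{xy}\cup\{x-1,x\}$ with $x\ge2$. Let $\cI$ be generated by the translates $E_{xy}+\one$ of these sets, together with all the sets $G_{xy}\cup\{y-1,y\}$. Then $\cJ\prec\cI$.

If $F\in\cF$ contains $G(c)$, its $(4i-1)$st element lies in $[c_i,c_i+2]$. So if $F\supseteq G(c)$, $F'\supseteq G(c')$, and $F\le F'+\one$, then $c_i\le c'_i+3$ for all $i$. Divisibility by $4$ and the fixed sum force $c=c'$. Hence only the generators indexed by $xy$ decide whether a set $F\supseteq G_{xy}$ lies in $\cI$ or in $\cJ$.

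The members of $\cF$ containing $G_{xy}$ form a chain. They are the sets $G_{xy}\cup\{p,p'\}$, where $p<p'$ are consecutive in $[n]\setminus G_{xy}$. Such a set is in $\cJ$ exactly when $p'\le x$. Since $G_{xy}\cup\{x+1,x+2\}\not\le E_{xy}+\one$, it is in $\cI$ exactly when $p'\le y$. So the link of $G_{xy}$ in $B(\cI,\cJ)$ is a path from $x$ to $y$. Thus $G_{xy}$ is a ridge of $S(\cI,\cJ)$ whose link consists of $x$ and $y$.

Consequently, deleting any two vertices of $S(\cI,\cJ)$ leaves a maximal face of lower dimension. No vertex decomposition can pass its second step.
\end{proof}

\subsection{Differences of arbitrary squeezed balls}

A \emph{cube} of a set $C\subseteq\{0,1\}^m$ is a subcube contained in $C$. Its \emph{support} is the set of coordinates that vary on it. The set $C$ is \emph{ample} if the number of distinct supports of its cubes equals $|C|$. The \emph{reduction} $C^Y$ is obtained by deleting the coordinates in $Y$ from the cubes with support $Y$; it has one point for each such cube. A point of $C$ is a \emph{corner} if the subcube spanned by it and all its neighbors in $C$ is contained in $C$.

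We use the following facts from \cite[Sections 3 and 4]{CCMW}. Ample sets are connected in the graph of the cube. Their reductions and their intersections with subcubes are ample. Finally, there is a nonempty ample set in $\{0,1\}^{12}$ with no corner. This set comes from Hall's partial shelling of a cross-polytope \cite{Hall}, and the connection between corners and shellings is also from \cite{CCMW}.

To place this example between two ideals, we pass to its set of cubes. This subdivision is familiar in the theory of ample sets; see \cite{BCDK}.

\begin{lemma}\label{lem:convex}
There is a nonempty ample set $P\subseteq\{0,1\}^{24}$ that has no corner and is order convex: if $x\le y\le z$ and $x,z\in P$, then $y\in P$.
\end{lemma}

\begin{proof}
Let $C\subseteq\{0,1\}^{12}$ be the set above, and let $\mathcal X$ be the family of supports of its cubes. Index $24$ coordinates by the pairs $(i,\varepsilon)\in[12]\times\{0,1\}$. For a cube $Q$ of $C$, let $x(Q)$ have entry $1$ at $(i,\varepsilon)$ exactly when some point of $Q$ has $i$th coordinate $\varepsilon$. Let $P$ be the set of all $x(Q)$. A vector between $x(Q)$ and $x(Q')$ encodes a subcube of $Q'$, so $P$ is order convex.

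Since each $C^Y$ is ample,
\[
|P|=\sum_Y|C^Y|=\sum_Y\#\{Z\in\mathcal X:Z\supseteq Y\}=\sum_{Z\in\mathcal X}2^{|Z|}.
\]
The cubes of $P$ are the intervals $[x(Q),x(Q')]$ with $Q\subseteq Q'$. Their supports are exactly the sets $\{(i,\varepsilon_i):i\in Z\}$ with $Z\in\mathcal X$ and arbitrary $\varepsilon_i$. So $P$ is ample.

Suppose $x(Q)$ is a corner. If $Q$ varies in coordinate $i$, then its two halves give two neighbors of $x(Q)$. The square they span with $x(Q)$ contains a vector that vanishes at both $(i,0)$ and $(i,1)$, and this vector is not in $P$. So $Q$ is a single point $c$. The top of the subcube spanned by $x(Q)$ and its neighbors then encodes the subcube spanned by $c$ and its neighbors. Thus $c$ is a corner of $C$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nonshell}
For every $t\ge24$ there are ideals $\cJ\subseteq\cI$ in $\cF^{[1,3t]}_{2t}$ such that $B(\cI)\setminus B(\cJ)$ is a constructible PL ball that is not shellable.
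\end{theorem}

\begin{proof}
For $x\in\{0,1\}^t$, let $F_x$ be the member of $\cF$ with $a_i=3i-2+x_i$. The map $x\mapsto F_x$ is an order isomorphism onto an interval of $\cF$. For $P\subseteq\{0,1\}^t$, let $\Delta(P)$ be generated by the $F_x$ with $x\in P$.

We first show, by induction on $t\geq 0$, that $\Delta(P)$ is constructible whenever $P$ is nonempty and ample. The case $t=0$ is trivial. Let $P_0,P_1\subseteq\{0,1\}^{t-1}$ be the two slices of $P$ along the last coordinate. Then
\[
\Delta(P)=\bigl(\Delta(P_0)*\overline{\{3t-2,3t-1\}}\bigr)\cup\bigl(\Delta(P_1)*\overline{\{3t-1,3t\}}\bigr).
\]
If a slice is empty, we are done. Otherwise, let $\sigma\in\Delta(P_0)\cap\Delta(P_1)$. The subcube $Q=\{x\in\{0,1\}^{t-1}:\sigma\subseteq F_x\}$ meets both slices. Since $P\cap(Q\times\{0,1\})$ is connected, $Q$ meets $P_0\cap P_1$. So the two pieces intersect in a cone over $\Delta(P_0\cap P_1)$. As $P_0\cap P_1$ is a nonempty reduction of $P$, the induction is complete.

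Now let $P$ be the set from Lemma \ref{lem:convex}, padded with zero coordinates if $t>24$. Let $\cI$ be the ideal generated by the facets of $\Delta(P)$, and let $\cJ$ consist of the other members of $\cI$. By order convexity, $\cJ$ is an ideal. The complex $\Delta(P)=B(\cI)\setminus B(\cJ)$ is a proper, full-dimensional, constructible subcomplex of the sphere $\Gamma$. Hence it is a PL ball \cite[Section 11]{Bjorner}.

Suppose it has a shelling, with last facet $F_x$ and restriction face $X$. Then $X$ consists of the vertices $F_x\setminus F_y$, where $y$ runs over the neighbors of $x$ in $P$. If $z$ lies in the subcube spanned by $x$ and these neighbors, then $F_z\supseteq F_x\setminus X$. The Last Facet Lemma gives $z\in P$. So $x$ is a corner, a contradiction.
\end{proof}

We close by recording what remains open.

\begin{remark}
Let $s(d,n)$ count the simplicial $(d-1)$-spheres on $[n]$, and let $\operatorname{sn}(d,n)$ count the $\lfloor d/2\rfloor$-neighborly ones. Since $\log s(d,n)=O(n^{\lfloor d/2\rfloor}\log n)$ \cite{Kalai}, Theorem \ref{thm:count} gives
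\[
\frac{\log\operatorname{sn}(d,n)}{\log s(d,n)}=\Omega\Bigl(\frac1{\log n}\Bigr)\qquad\text{for every }d\ge4.
\]
If both counts are restricted to shellable spheres, the ratio is bounded away from zero. Kalai's conjecture that the ratio tends to $1$ is not settled here. We also do not know whether the boundary of $B(\cI)\setminus B(\cJ)$ is shellable whenever this difference is a ball.
\end{remark}

\appendix
\section{Proofs of the shelling lemmas from Section 2}

\begin{proof}[Proof of Lemma \ref{lem:last}]
Put $Y=G_i\setminus X$. If $X=\emptyset$, there is nothing to prove. Otherwise, the given order induces a shelling of the link of $Y$ in $\overline{\{G_1,\dots,G_i\}}$. Its last facet $X$ is attached along its whole boundary, so this link carries a nonzero top-dimensional reduced cycle modulo $2$. By strong connectivity, the only such cycle in the link of $Y$ in $\Sigma$ is the sum of all its facets. Hence the two links coincide.
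\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Let $X$ be the restriction face of $G_i$ in the shelling $G_1,\dots,G_q$. We show that $Y=G_i\setminus X$ is its restriction face in the new order. For $y\in Y$, the ridge $G_i-y$ contains $X$. So the other facet of the sphere containing this ridge is not among $G_1,\dots,G_{i-1}$, and it comes before $G_i$ in the new order. This is (R1), and (R2) is Lemma \ref{lem:last}. For the last statement, let the first family consist of the final facet of the given shelling.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Append the facets $\rho_1\cup\{v\},\dots,\rho_m\cup\{v\}$, and let $X_i$ be the restriction face of $\rho_i$ in $E$. For $i\le p$ we have $\rho_i\in D$, so $X_i\cup\{v\}$ satisfies (R1) and (R2) for $\rho_i\cup\{v\}$. For $i>p$, the face $X_i$ lies in no earlier $\rho_j$, and therefore does not lie in $D$. So $X_i$ satisfies (R1) and (R2).
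\end{proof}

\end{document}
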